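# Sharp long-horizon bounds and optimal strategies under persistent unmeasured confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sensitivity analysis for a cumulative outcome when unmeasured confounders may persist over time and may change the odds of every treatment decision by a factor of at most $\Lambda$. For static, dynamic and randomized treatment strategies, we determine the limit of the sharp bound per period as the number of periods grows. The limit solves a Bellman-type problem in the observed-data distribution, and it is the same under the marginal sensitivity model and under Rosenbaum's model. The same equation yields a stationary strategy that is asymptotically minimax among all history-dependent strategies. With finitely many states, the worst-case bias per period is typically of order $\sqrt{\Lambda-1}$ as $\Lambda\downarrow1$, compared with $\Lambda-1$ for confounders without memory. For a deterministic strategy, one binary baseline confounder suffices to produce this bias.

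**Key words and phrases.** Dynamic treatment strategy; Marginal sensitivity model; Persistent confounding; Relative entropy; Rosenbaum's sensitivity model; Sharp bounds.

## 1 Introduction

In a study with many treatment decisions, unmeasured variables such as frailty tend to stay with a subject throughout follow-up. A sensitivity model limits their influence on each decision, and the task is to find how much bias they can cause over all decisions together. Tan (2025) expressed the answer for a static strategy as a convex program over functions of the whole covariate history. That program grows exponentially with the number of periods $K$. It does not show how the bound behaves as $K$ increases, or which strategy should be used.

This paper answers both questions for cumulative outcomes over long horizons. The confounders are arbitrary, and the observed process is required to forget its distant past. Our main result, Proposition 1, shows that the sharp upper bound per period converges to
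$$v=\inf_{\theta>0}\psi(\theta)/\theta,$$
where $\psi(\theta)$ is the eigenvalue of an explicit Bellman operator. It covers the evaluation of a given strategy and the minimization of worst-case loss over all strategies. It holds under both the marginal model and Rosenbaum's model, with every decision confounded. For finitely many states, we also show that $Kv$ is within $O(\log^2K)$ of the sharp bound on the total outcome, and we obtain a square-root law for the bias.

The mechanism is as follows. A hidden type that seldom follows the strategy becomes exponentially rare among the subjects who are seen to follow it. The outcomes of this type can then be altered without changing the observed distribution, provided the alteration does not make the type common again. Each decision thus allows a certain amount of relative entropy, which can be saved and used later. We show that this is the only constraint that matters in the long run.

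**Related work.** The two sensitivity models are due to Rosenbaum (2002) and Tan (2006). For single-period bounds, see Yadlowsky et al. (2022) and Dorn & Guo (2023). The closest longitudinal work is Tan (2025). Bonvini et al. (2022) give conservative bounds for time-varying treatments. Shen et al. (2026) apply Tan's model, one treatment sequence at a time, to incremental interventions, and leave its computation open. Namkoong et al. (2020) use a Rosenbaum-type model with one confounded decision.

Existing dynamic programming and infinite-horizon methods restrict the memory of the confounders (Kallus & Zhou 2020; Bruns-Smith 2021; Bruns-Smith & Zhou 2023; Alvarez & Ferrando 2026). Bruns-Smith (2021) and Kausik et al. (2024) show that, with persistent confounders, such methods can be very conservative or can fail.

Several of our tools are borrowed. Exponential Bellman equations and their duality with relative entropy come from risk-sensitive and robust control (Howard & Matheson 1972; Hansen & Sargent 2008). Our feedback choice of a Lagrange multiplier follows the drift-plus-penalty method (Neely 2010), which is related to Blackwell (1956). The expression for $v$ has the form of the speed of a branching random walk (Biggins 1976). The main new step is Lemma 2, which realizes the entropy bound by a confounder that reproduces the observed distribution exactly.

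**Organization.** Section 2 defines the models. Section 3 gives the general results, and Section 4 refines them for finitely many states. Section 5 gives a numerical example. Section 6 treats treatment effects and estimation. The proofs are in the Supplement.

## 2 Setup and sensitivity models

In period $k=0,\ldots,K-1$, a subject has covariate $L_k$ in a standard Borel space $\mathcal X$. The subject receives treatment $A_k$ from a finite set $\mathcal A$ with at least two elements, and has outcome $R_k\in[0,1]$. The cumulative outcome is $Y=\sum_{k<K}R_k$, which we regard as a loss. Let $H_k=(L_0,A_0,R_0,\ldots,L_k)$.

Under the observed-data distribution, $A_k$ given $H_k$ has probabilities $\pi(\cdot\mid L_k)$, and $(R_k,L_{k+1})$ given $(H_k,A_k)$ has distribution $P(\cdot\mid L_k,A_k)$. This notation imposes no Markov restriction, because $L_k$ may be the entire record up to period $k$. We assume throughout:

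- (A1) Positivity: $\pi(a\mid x)\ge\pi_{\min}>0$ for all $a$ and $x$.

A *strategy* $d$ specifies treatment probabilities $d_k=d_k(\cdot\mid H_k)$. It is *stationary* if $d_k=d(\cdot\mid L_k)$. Let $P^d$ be the distribution of $H_K$ obtained by replacing $\pi$ with $d_k$. This is the g-formula of Robins (1986).

A *full-data model* specifies the distribution of $(U,L_0)$, where $U$ is unmeasured and takes values in any standard Borel space. It also specifies treatment probabilities $e_k(\cdot\mid H_k,U)$ and distributions of $(R_k,L_{k+1})$ given $(H_k,A_k,U)$. Time-varying confounders are included, by taking $U$ to be the sequence of noise variables that generates them. The model is *compatible* if it induces the observed distribution of $H_K$. Replacing each $e_k$ by $d_k$ gives the counterfactual distribution $Q^d$ of $H_K$. We write $\mu^d$ for the mean of $Y$ under $Q^d$.

For probability vectors on $\mathcal A$, let $\mathrm{OR}(p,q)=\max_{a,b}\,p(a)q(b)/\{p(b)q(a)\}$. Fix $\Lambda>1$ and put $\varepsilon=\log\Lambda$. The *marginal model* requires, almost surely for each $k$,
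$$\mathrm{OR}\{e_k(\cdot\mid H_k,U),\ \pi(\cdot\mid L_k)\}\le\Lambda. \tag{1}$$
*Rosenbaum's model* requires
$$\mathrm{OR}\{e_k(\cdot\mid H_k,u),\ e_k(\cdot\mid H_k,u')\}\le\Lambda\quad\text{for all }u,u'. \tag{2}$$
For a compatible model, (2) implies (1), because $\pi$ is a mixture of the $e_k$. Under either model, the sharp upper bound $\mu^d_+$ is the supremum of $\mu^d$ over compatible full-data models. We prove upper bounds under the weaker condition (1) and attain them under the stronger condition (2).

## 3 Sensitivity analysis for long horizons

### 3.1 An information constraint and its converse

For a state $x$ and a probability vector $p$, define
$$
\begin{aligned}
c(x,p)&=\max_{q:\,\mathrm{OR}\{q,\pi(\cdot\mid x)\}\le\Lambda}\ \sum_a p(a)\log\frac{\pi(a\mid x)}{q(a)}\\
&=\max_{S\subset\mathcal A}\big[\log\{1+(\Lambda-1)\pi(S\mid x)\}-\varepsilon\,p(S)\big].
\end{aligned}\tag{3}
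$$
If $p$ is a point mass at $a$, then $c(x,p)=\log[\pi(a\mid x)+\Lambda\{1-\pi(a\mid x)\}]$. In general,
$$0<c_0:=\tfrac12\log\{1+\pi_{\min}(1-\pi_{\min})(\Lambda-1)^2/\Lambda\}\le c(x,p)\le\varepsilon. \tag{4}$$

**Lemma 1.** *For every strategy $d$ and every compatible model satisfying (1),*
$$\mathrm{KL}(Q^d\,\|\,P^d)\le E_{Q^d}\sum_{k<K}c(L_k,d_k).$$

For the converse, fix $0<\delta\le\min(1,\varepsilon)$, $D\ge1$ and an integer $m<K$. A *plan* consists of kernels $\pi'_k(\cdot\mid H_k)$ and $P'_k(\cdot\mid H_k,A_k)$ for $m\le k<K$, such that $\mathrm{OR}(\pi'_k,\pi)\le\Lambda e^{-\delta}$ and
$$0<\rho_k:=\frac{\pi'_k(A_k\mid H_k)}{\pi(A_k\mid L_k)}\,\frac{\mathrm dP'_k}{\mathrm dP}(R_k,L_{k+1})\le D.$$
Put $\ell_k=\sum_{j=m}^{k-1}\log\rho_j$. Let $\tilde Q^d$ be the distribution in which treatments follow $d$, and transitions follow $P$ before period $m$ and $P'_k$ from then on.

**Lemma 2.** *There is $\kappa>0$, depending only on $(\Lambda,\pi_{\min})$, with the following property. Given a plan and $b\ge0$ such that $\kappa m\ge b+\log(2D/\delta)$, there is a compatible model satisfying (2) for which every strategy $d$ satisfies*
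$$\|Q^d-\tilde Q^d\|_{\mathrm{TV}}\le\delta+\tilde Q^d\Big(\max_k\ell_k>b\Big). \tag{5}$$
*If (5) is required only for one deterministic strategy, then $U$ can be taken binary.*

Thus any dynamics whose log likelihood ratio $\ell_k$ stays below $b$ can be hidden from the observed data, at the cost of about $b/\kappa$ initial periods.

### 3.2 Sharp bounds and optimal strategies

A strategy is *admissible* if $d_k\in\mathcal D(L_k)$ at every history. We allow three choices of $\mathcal D(x)$:

- the singleton $\{d(\cdot\mid x)\}$, to evaluate a given stationary strategy;
- all point masses, to optimize over deterministic strategies;
- all probability vectors, to optimize over all strategies.

For $\theta>0$ and a bounded function $w$ on $\mathcal X$, define
$$T_\theta w(x)=\min_{p\in\mathcal D(x)}\Big\{c(x,p)+\sum_ap(a)\log\int e^{\theta r+w(x')}P(\mathrm dr,\mathrm dx'\mid x,a)\Big\}. \tag{6}$$
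Write $\mathrm{osc}(w)=\sup w-\inf w$. Our condition on the observed process is:

- (A2) Forgetting: $\mathrm{osc}(T_\theta^n0)\le C_0(1+\theta)$ for some $C_0$, all $n\ge1$ and all $\theta>0$.

**Lemma 3.** *(i) Under A2, there are a number $\psi(\theta)\in[c_0,\theta+\varepsilon]$ and a function $w_\theta$, jointly measurable in $(\theta,x)$, such that*
$$T_\theta w_\theta=w_\theta+\psi(\theta), \tag{7}$$
*$\mathrm{osc}(w_\theta)\le3C_0(1+\theta)$, and $|T^n_\theta0-n\psi(\theta)|\le C_0(1+\theta)$ for all $n$.*

*(ii) Assumption A2 holds in each of the following cases.*

*(a) $\mathcal X$ is finite, and there are $j\ge1$ and $\alpha>0$ such that, under $P^d$ for every admissible $d$, any state leads to any state in exactly $j$ periods with probability at least $\alpha$.*

*(b) $L_k$ is a record $(O_0,A_0,\ldots,O_k)$, $R_k=r(O_k,A_k,O_{k+1})$, and $\mathcal D(L_k)$ depends only on $O_k$. There is a summable sequence $\beta_0,\beta_1,\ldots$ with two properties. First, the distributions of the next observation, given any two records and treatments, are within a factor $e^{\beta_0}$. Second, suppose two records end with the same $j\ge1$ observations and the same treatments between them. Then their treatment probabilities are within a factor $e^{\beta_j}$, and so are their next-observation distributions given a common treatment.*

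Case (b) is a summable-variation condition in the sense of Walters (1975). It matters because persistent confounding usually makes the observed process non-Markov. For example, suppose the data arise from finitely many hidden and observed states, with all transition and treatment probabilities positive. Then the $\beta_j$ can be taken geometric, by the contraction property of positive matrices (Birkhoff 1957).

Define
$$v=\inf_{\theta>0}\frac{\psi(\theta)}{\theta}\in[0,1]. \tag{8}$$

**Proposition 1.** *Suppose that A1 and A2 hold. There is a constant $C$, depending only on $(\Lambda,\pi_{\min},C_0)$, such that the following statements hold for all $K\ge2$.*

*(i) Let $d_\theta$ be a stationary strategy attaining the minimum in $T_\theta w_\theta$. Under model (1),*
$$\mu_+^{d_\theta}\le\{K\psi(\theta)+\mathrm{osc}(w_\theta)\}/\theta.$$
*The right side is at most $Kv+C$ for a suitable $\theta$, which can be any minimizer in (8) if one exists.*

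*(ii) For every admissible strategy $d$, some compatible model satisfying (2) has $\mu^d\ge Kv-CK^{2/3}\log K$. If $d$ is deterministic, then $U$ can be taken binary.*

*Consequently, under either sensitivity model,*
$$Kv-CK^{2/3}\log K\ \le\ \inf_{d\ \mathrm{admissible}}\mu^d_+\ \le\ Kv+C. \tag{9}$$

We make three remarks. First, the two sensitivity models generally give different bounds in one period, but the same bound per period in the long run. Computing it requires only equation (7) and a search over one scalar. For a given stationary strategy, the proof also gives $\mu_+^d\le\theta^{-1}E\{T_\theta^K0(L_0)\}$ for every $K$ and $\theta$, without A2.

Second, a history-dependent strategy might try to learn a persistent confounder and adapt to it. By (9), this gains nothing to first order in the worst case.

Third, randomization can give a first-order gain. For a binary treatment, the expression minimized in (6) is convex and piecewise linear in $p(1)$, with one kink. Hence an optimal $d_\theta$ can be chosen that, at each state, treats with probability $0$, $1$, or
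$$\frac12+\frac1{2\log\Lambda}\log\frac{1+(\Lambda-1)\pi(1\mid x)}{1+(\Lambda-1)\pi(0\mid x)}. \tag{10}$$

The result also applies to the models of Tan (2025). His primary model imposes (1) along the always-treat history, with $U$ replaced by the counterfactual outcome. His joint model uses the counterfactual outcome together with the future counterfactual covariates.

**Corollary 1.** *Let the treatment be binary, and suppose that A1 and A2 hold for the always-treat strategy. The sharp upper bounds under Tan's primary and joint models, with parameter $\Lambda$ in each period, lie between the two ends of (9).*

In this case, if $\mathcal X$ is finite, $e^{\psi(\theta)}$ is the largest eigenvalue of the matrix with entries
$$\{\pi(1\mid x)+\Lambda\pi(0\mid x)\}\,E\{e^{\theta R_0}1(L_1=x')\mid L_0=x,A_0=1\}.$$

## 4 Sensitivity analysis with finitely many states

In this section, $\mathcal X$ is finite and $d$ is a given stationary strategy. We assume that $(L_k)$ is irreducible and aperiodic under $P^d$, with stationary distribution $\nu$. Then A2 holds by Lemma 3(ii)(a).

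### 4.1 Accuracy of the bound

**Proposition 2.** *Suppose that the infimum in (8) is attained. Under either sensitivity model, there is a constant $C$ such that, for all $K\ge2$,*
$$Kv-C\log^2K\le\mu^d_+\le Kv+C.$$

### 4.2 Dependence on the sensitivity parameter

Let $\bar r$ be the stationary mean of $R_k$ under $P^d$, which is the long-run answer in the absence of confounding. Let $h$ solve $\bar r+h(x)=E_{P^d}\{R_0+h(L_1)\mid L_0=x\}$, and define
$$\sigma^2=\sum_{x,a}\nu(x)d(a\mid x)\,\mathrm{var}\{R_0+h(L_1)\mid L_0=x,A_0=a\},$$
$$\bar c=\sum_x\nu(x)\,c\{x,d(\cdot\mid x)\},\qquad \Delta=\sum_x\nu(x)\,\|d(\cdot\mid x)-\pi(\cdot\mid x)\|_{\mathrm{TV}}.$$

**Proposition 3.** *Suppose that $\sigma>0$. For $\Lambda$ close to $1$, the infimum in (8) is attained. As $\Lambda\downarrow1$, we have $v=\bar r+\sigma\sqrt{2\bar c}+O(\bar c)$, and hence*
$$v=\bar r+\sigma\sqrt{2\Delta\log\Lambda}+O(\log\Lambda). \tag{11}$$

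The coefficient in (11) is positive for every strategy other than $\pi$ itself. It combines the unpredictability of the transitions with the distance of the strategy from observed practice.

For comparison, suppose that the confounders have no memory: $U$ has independent components, independent of $L_0$, and only the $k$th acts in period $k$. Each counterfactual transition then has a density in $[\Lambda^{-1},\Lambda]$ relative to $P$. So the long-run bias is at most $(\Lambda-1)\{1+\mathrm{osc}(h)\}$. Persistence therefore changes the order of the bias. To explain away a small difference $t$ per period requires $\log\Lambda$ of order at least $t$ without memory, but only of order $t^2$ with it.

## 5 Numerical study

Take one state, a binary treatment with $\pi(1)=1/2$, and $R_k\sim\mathrm{Bernoulli}(1/2)$ under either treatment. Then $\psi(\theta)=c+\log\{(1+e^\theta)/2\}$. By Legendre duality, $v$ is the largest $u\le1$ such that
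$$u\log(2u)+(1-u)\log\{2(1-u)\}\le c.$$
For deterministic strategies, $c=\log\{(1+\Lambda)/2\}$. By (10), the optimal strategy tosses a fair coin, for which $c=\log\{(1+\Lambda)/(2\sqrt\Lambda)\}$. For always treating under confounders without memory, the bound is the one-period marginal bound $3/4-1/(4\Lambda)$.

| Sharp upper bound per period | $\Lambda=1.1$ | $\Lambda=1.5$ | $\Lambda=2$ | $\Lambda=3$ |
|---|---|---|---|---|
| Always treat, confounders without memory | 0.523 | 0.583 | 0.625 | 0.667 |
| Any deterministic strategy, arbitrary confounders | 0.655 | 0.821 | 0.916 | 1.000 |
| Fair coin, arbitrary confounders | 0.524 | 0.601 | 0.670 | 0.762 |

At $\Lambda=1.1$, persistence raises the worst-case bias from $0.023$ to $0.155$. The leading term in (11) gives $0.154$. Randomization removes most of the increase.

## 6 Further discussion

**Lower bounds and treatment effects.** Replacing $R_k$ by $1-R_k$ gives sharp lower bounds. Write $v_+^d$ and $v_-^d$ for the upper and lower limits per period for a stationary strategy $d$.

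**Corollary 2.** *Let $d$ and $\tilde d$ be stationary. Suppose that A2 holds for $d$ with outcomes $R_k$, and for $\tilde d$ with outcomes $1-R_k$. Suppose also that the total variation distance between the distributions of $H_m$ under $P^d$ and $P^{\tilde d}$ tends to $1$ as $m\to\infty$. Under either sensitivity model, the sharp upper bound on $(\mu^d-\mu^{\tilde d})/K$ converges to $v_+^d-v_-^{\tilde d}$.*

The last condition holds for always treating versus never treating. By the ergodic theorem, it also holds for any two distinct strategies of the kind considered in Section 4.

**Estimation.** The limit is stable under errors in the observed-data distribution.

**Corollary 3.** *Suppose that the condition in Lemma 3(ii)(a) holds and that $R_k$ takes finitely many values. Let $\hat v$ be computed from kernels $(\hat\pi,\hat P)$ whose entries are within a factor $e^\eta$ of those of $(\pi,P)$. Then $|\hat v-v|\le2\eta/c_0$. An admissible stationary strategy whose estimated limit equals $\hat v$ has true limit at most $v+4\eta/c_0$.*

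For empirical frequencies from a trajectory of length $N$, we have $\eta=O_p(N^{-1/2})$ (Billingsley 1961). Thus the bound and the optimal worst-case loss are reached at the parametric rate, whatever the horizon of interest.

**Limitations.** The upper bounds are valid for every $K$, but their sharpness is asymptotic. We do not claim that the error terms in Propositions 1 and 2 are optimal, and their constants deteriorate as $\Lambda\downarrow1$. In particular, (11) takes $K\to\infty$ first. For randomized strategies, our results concern a common confounder $U$, rather than separate constraints for each treatment sequence.

---

# Supplementary Material

## I Technical details: Proofs for Section 3.1

### I.1 Proof of (3) and (4)

The vectors $q$ allowed in (3) are those with $q(a)\propto\pi(a\mid x)e^{t(a)}$ for some $t\in[0,\varepsilon]^{\mathcal A}$. The objective equals $\log\sum_a\pi(a\mid x)e^{t(a)}-\sum_ap(a)t(a)$. This is convex in $t$, so it is maximized at a vertex $t=\varepsilon1_S$. That proves (3), and $c\le\varepsilon$ follows.

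The average of the values at a singleton $S$ and at its complement is
$$\tfrac12\log\{1+\pi(S\mid x)\pi(S^c\mid x)(\Lambda-1)^2/\Lambda\}\ge c_0.$$

### I.2 Proof of Lemma 1

Let $\mathbb P$ be the observational distribution of $(U,H_K)$. Define $\mathbb P^d$ and $\mathbb Q^d$ by their densities relative to $\mathbb P$:
$$\prod_k\frac{d_k(A_k\mid H_k)}{\pi(A_k\mid L_k)}\qquad\text{and}\qquad\prod_k\frac{d_k(A_k\mid H_k)}{e_k(A_k\mid H_k,U)}.$$
By compatibility, the $H_K$-marginal of $\mathbb P^d$ is $P^d$. By definition, that of $\mathbb Q^d$ is $Q^d$. Since marginalization reduces relative entropy,
$$\mathrm{KL}(Q^d\|P^d)\le\mathrm{KL}(\mathbb Q^d\|\mathbb P^d)=E_{\mathbb Q^d}\sum_k\log\frac{\pi(A_k\mid L_k)}{e_k(A_k\mid H_k,U)}.$$
Under $\mathbb Q^d$, $A_k$ given $(H_k,U)$ has distribution $d_k$. By (1) and (3), the conditional mean of the $k$th term is at most $c(L_k,d_k)$. $\square$

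### I.3 Proof of Lemma 2

Put $s=\min(1/2,\varepsilon/3)$ and $\kappa=(s\pi_{\min})^2/12$. For a reference treatment $a^\circ$, let
$$\xi_k(a)=s\{1(a=a^\circ)-\pi(a^\circ\mid L_k)\}.$$
Then $\sum_a\pi(a\mid L_k)\xi_k(a)=0$, $s\pi_{\min}\le|\xi_k(a)|\le1/2$, and $\mathrm{osc}(\xi_k)=s$.

**First stage.** We take $U$ independent of $L_0$, and let the transitions follow $P$ for $k<m$. We shall construct the $e_k$ and an indicator $G=G(U,H_m)$ such that
$$\omega_m:=\mathbb P(G=1\mid H_m)\le e^{-\kappa m},\qquad\mathbb Q^d(G=0)\le e^{-\kappa m}. \tag{S1}$$

Fix $a^\circ$. Let $U=(U_0,\ldots,U_{m-1})$ be uniform on $\{-1,1\}^m$, and set
$$e_k(a\mid H_k,U)=\pi(a\mid L_k)\{1+U_k\xi_k(a)\}.$$
The function $\log\{(1+\xi)/(1-\xi)\}$ has derivative at most $8/3$ on $[-1/2,1/2]$. So the log odds ratio in (2) is at most $8s/3\le\varepsilon$. Given $H_k$, the sign $U_k$ is still uniform, so the observed treatment probabilities equal $\pi$.

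The conditional probability of $U$ given $H_m$ is $2^{-m}W$, where $W=\prod_{k<m}\{1+U_k\xi_k(A_k)\}$. Let $G=1(W\le e^{-\kappa m})$. The first part of (S1) is immediate. Under any strategy, $U$ is independent of $H_m$. Using Markov's inequality and $(\sqrt{1+\xi}+\sqrt{1-\xi})/2\le1-\xi^2/8$, we obtain
$$\mathbb Q^d(G=0)\le e^{\kappa m/2}E_{\mathbb Q^d}W^{1/2}\le e^{\kappa m/2-3\kappa m/2}=e^{-\kappa m}.$$

**First stage with a binary confounder.** Let $d$ be deterministic, and in period $k$ take $a^\circ$ to be the treatment that it prescribes. Let $U\in\{0,1\}$ have odds $e^{\kappa m}$ in favor of $1$. With $\omega=\mathbb P(U=1\mid H_k)$, set
$$e_k(\cdot\mid H_k,1)=\pi\{1-(1-\omega)\xi_k\},\qquad e_k(\cdot\mid H_k,0)=\pi(1+\omega\xi_k).$$
These average to $\pi$.

The function $\log(1+\omega\xi)-\log\{1-(1-\omega)\xi\}$ vanishes at $\xi=0$ and has derivative in $[2/3,2]$. The upper bound gives (2). The lower bound shows that each period with $A_k=a^\circ$ lowers the conditional log odds of $U=1$ by at least $2s\pi_{\min}/3\ge2\kappa$. Let $G=1$ if $U=1$ and the first $m$ treatments follow $d$, and $G=0$ otherwise. Then (S1) holds.

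**Second stage.** Let $\tau$ be the first $k\ge m$ with $\ell_k>b$. For $m\le k<\min(\tau,K)$, put $\omega_k=\omega_me^{\ell_k}$. Then $\omega_k\le e^{b-\kappa m}\le\delta/(2D)$, so $\omega_k\rho_k\le\delta/2$.

Generate $(A_k,R_k,L_{k+1})$ with the following density relative to its observed conditional distribution:
$$\rho_k\quad\text{if }G=1,\qquad\qquad\frac{1-\omega_k\rho_k}{1-\omega_k}\quad\text{if }G=0. \tag{S2}$$
Both densities are positive and integrate to one. From period $\tau$ on, use $(\pi,P)$ regardless of $U$.

Suppose inductively that $\mathbb P(G=1\mid H_k)=\omega_k$. The mixture of the two densities in (S2), with weights $\omega_k$ and $1-\omega_k$, is identically one. Bayes' rule then gives $\mathbb P(G=1\mid H_{k+1})=\omega_k\rho_k$, which continues the induction. Hence the model is compatible.

Before $\tau$, the treatment probabilities are $\pi'_k$ if $G=1$. If $G=0$, they are proportional to $\pi(1-\omega_k\pi'_k/\pi)$. Here $\pi'_k/\pi\le D$, because this ratio is a conditional mean of $\rho_k$. The second vector therefore has odds ratio at most $(1-\delta/2)^{-1}\le e^\delta$ relative to $\pi$. Since $\mathrm{OR}(\pi'_k,\pi)\le\Lambda e^{-\delta}$, condition (2) holds.

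Under a strategy $d$, a subject with $G=1$ has the same transitions as in $\tilde Q^d$ until $\tau$. We can thus couple $Q^d$ and $\tilde Q^d$ to agree unless $G=0$ or $\tau<K$. Since $e^{-\kappa m}\le\delta$, (5) follows from (S1). $\square$

## II Technical details: Proofs for Section 3.2

### II.1 Proof of Lemma 3

(i) Write $T=T_\theta$ and $B=C_0(1+\theta)$. The operator $T$ is monotone and commutes with adding constants. It is also continuous under bounded pointwise convergence.

The sequence $\sup T^n0$ is subadditive, the sequence $\inf T^n0$ is superadditive, and they differ by at most $B$. After division by $n$ they have a common limit $\psi$, with $\inf T^n0\le n\psi\le\sup T^n0$. Hence $f_n=T^n0-n\psi$ satisfies $|f_n|\le B$. Since $c_0\le T0\le\theta+\varepsilon$, the same bounds hold for $\psi$.

Let $f=\limsup_nf_n$. Monotonicity gives $T(\sup_{n\ge N}f_n)\ge\sup_{n>N}f_n+\psi$, so $Tf\ge f+\psi$. Therefore $T^nf-n\psi$ increases with $n$, and it stays in $[-B,2B]$. Its limit $w_\theta$ solves (7). Every step preserves joint measurability in $(\theta,x)$.

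(ii)(a) We have $T^jw\le\max w+j(\theta+\varepsilon)$. By Jensen's inequality and the nonnegativity of $c$ and $r$, $T^jw(x)$ is at least the smallest expected value of $w(L_j)$ from $x$ over admissible strategies. Thus $T^jw\ge\alpha\max w+(1-\alpha)\min w$, and
$$\mathrm{osc}(T^jw)\le(1-\alpha)\,\mathrm{osc}(w)+j(\theta+\varepsilon).$$
Also $\mathrm{osc}(T^i0)\le i(\theta+\varepsilon)$ for $i<j$. It follows that $\mathrm{osc}(T^n0)\le j(\theta+\varepsilon)/\alpha$.

(ii)(b) Let $V_j(w)$ be the supremum of $|w(x)-w(\tilde x)|$ over records that agree in their last $j$ observations and the treatments between them. Appending a common treatment and observation extends the agreement to $j+1$ and gives the same outcome. By (3), the two values of $c$ differ by at most $\beta_j$. Hence $V_j(Tw)\le2\beta_j+V_{j+1}(w)$ for $j\ge1$.

Appending a common observation to arbitrary records and treatments gives $\mathrm{osc}(Tw)\le\varepsilon+\theta+\beta_0+V_1(w)$. Therefore $\mathrm{osc}(T^n0)\le\varepsilon+\theta+2\sum_j\beta_j$. $\square$

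### II.2 Proof of Proposition 1(i)

A measurable minimizer $d_\theta$ exists, because the objective in (6) is continuous in $p$ and measurable in $x$, and $p$ ranges over a compact set.

For any stationary $d$, let $T^d_\theta$ be the operator (6) with $\mathcal D(x)=\{d(\cdot\mid x)\}$. Let $\mathrm{KL}_k$ be the relative entropy of the $Q^d$-distribution of $(R_k,L_{k+1})$ given $(H_k,A_k)$, with respect to $P(\cdot\mid L_k,A_k)$. The distributions $Q^d$ and $P^d$ share their initial distribution and their treatment probabilities. By the chain rule and Lemma 1,
$$\sum_kE_{Q^d}\{\mathrm{KL}_k-c(L_k,d_k)\}\le0.$$

The Gibbs inequality $\int f\,\mathrm dQ\le\mathrm{KL}(Q\|P)+\log\int e^f\mathrm dP$ gives, for bounded $w$,
$$E_{Q^d}\{\theta R_k+w(L_{k+1})\}\le E_{Q^d}\{T^d_\theta w(L_k)\}+E_{Q^d}\{\mathrm{KL}_k-c(L_k,d_k)\}.$$
Take $d=d_\theta$ and $w=w_\theta$, and sum over $k$. This gives $\theta\mu^d\le K\psi(\theta)+\mathrm{osc}(w_\theta)$. Taking instead $w=(T^d_\theta)^{K-k-1}0$ in period $k$ gives the finite-horizon bound stated after Proposition 1.

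Finally, $v\le1$ because $\psi(\theta)\le\theta+\varepsilon$, whereas $\psi(\theta)/\theta>1$ for $\theta<c_0$. We may therefore choose $\theta\ge c_0$ with $\psi(\theta)/\theta\le v+1/K$. For such $\theta$, we have $\mathrm{osc}(w_\theta)/\theta\le3C_0(1+1/c_0)$. $\square$

### II.3 Proof of Proposition 1(ii)

Constants in this proof depend only on $(\Lambda,\pi_{\min},C_0)$. Since $Y\ge0$ and $v\le1$, we may assume that $K$ is large. Put $\delta=\min(1,\varepsilon)/K$. We construct a plan starting at a period $m$, which is chosen in Step 5. Write $\tilde E$ for expectation under $\tilde Q^d$.

**Step 1: one period.** Let $S_k$ attain the maximum in (3) for $(L_k,d_k)$. Given a parameter $\theta$ determined by $H_k$, define
$$\pi'_k(a\mid H_k)\propto\pi(a\mid L_k)\,e^{(\varepsilon-\delta)1(a\in S_k)},$$
$$P'_k(\mathrm dr,\mathrm dx'\mid H_k,a)=e^{\theta r+w_\theta(x')-g_\theta(L_k,a)}P(\mathrm dr,\mathrm dx'\mid L_k,a),$$
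where $g_\theta$ is the logarithm of the normalizing integral.

The function $t\mapsto\log\{1+(e^t-1)\pi(S\mid x)\}-tp(S)$ is 1-Lipschitz. So $\sum_ad_k(a)\log\{\pi(a)/\pi'_k(a)\}$ is within $\delta$ of $c(L_k,d_k)$. By (7) and admissibility,
$$c(L_k,d_k)+\sum_ad_k(a)g_\theta(L_k,a)\ge\psi(\theta)+w_\theta(L_k).$$
Therefore
$$\tilde E\{\log\rho_k-\theta R_k-w_\theta(L_{k+1})+w_\theta(L_k)\mid H_k\}\le-\psi(\theta)+\delta. \tag{S3}$$
If $\mathcal D$ is a singleton, the left side is also at least $-\psi(\theta)-\delta$.

Let $\theta_0=c_0/2$. For $\theta\ge\theta_0$, we have
$$|\log\rho_k|\le\varepsilon+\theta+\mathrm{osc}(w_\theta)\le C_1\theta,\qquad\tilde E(\log\rho_k\mid H_k)\ge-\varepsilon. \tag{S4}$$
The second inequality holds because relative entropy is nonnegative.

**Step 2: choice of $\theta$.** Put $n=\lceil K^{1/3}\rceil$, $B=K^{2/3}$, and
$$\vartheta(z)=\min\{\theta_0+\max(-z,0)/B,\ n\}.$$
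Divide periods $m,\ldots,K-1$ into blocks of length $n$, the last possibly shorter. Throughout a block, use $\theta=\vartheta(z)$, where $z$ is the value of $\ell$ at the start of the block. By (S4), this defines a plan with $D=e^{C_1n}$.

**Step 3: the likelihood ratio stays small.** Let $Z_k=\log\rho_k-w_{\theta_0}(L_{k+1})+w_{\theta_0}(L_k)$. In a period that uses $\theta_0$, $Z_k$ is bounded by a constant, and (S3) gives
$$\tilde E(Z_k\mid H_k)\le\theta_0-c_0+\delta\le0.$$
Let $M_k$ be the martingale that sums $Z_j-\tilde E(Z_j\mid H_j)$ over such periods $j<k$. By the Azuma–Hoeffding maximal inequality, $\max_k|M_k|\le K^{2/3}$ with probability at least $1-1/K$.

Fix $k$, and consider the last block starting at or before $k$ whose initial value of $\ell$ is nonpositive. It exists because $\ell_m=0$. During that block, $\ell$ increases by at most $C_1n^2$. All later blocks up to period $k$ use $\theta_0$. Hence
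$$\ell_k\le C_1n^2+\mathrm{osc}(w_{\theta_0})+2\max_j|M_j|.$$
Thus, for $b=C_2K^{2/3}$ with a suitable $C_2$,
$$\tilde Q^d\Big(\max_k\ell_k>b\Big)\le1/K. \tag{S5}$$

**Step 4: the mean outcome is large.** Consider a block of length $n'\le n$, with initial value $z$ and parameter $\theta=\vartheta(z)$. Let $y$ be the total outcome in the block, and let $\zeta$ be the increment of $\ell$. Sum (S3) over the block, divide by $\theta$, and use $\psi(\theta)\ge\theta v$. Conditionally on the history at the start of the block,
$$\tilde E\,y\ge n'v+\tilde E\,\zeta/\vartheta(z)-C. \tag{S6}$$

Define $\phi(z)=\int_0^z\mathrm dt/\vartheta(t)$, which is convex. By (S4), $|\zeta|\le C_1n\vartheta(z)$. The function $\vartheta$ is $(1/B)$-Lipschitz and $n/B\to0$, so $\vartheta(z+\zeta)\ge\vartheta(z)/2$. Therefore
$$\phi(z+\zeta)-\phi(z)-\frac{\zeta}{\vartheta(z)}\le\zeta\{\phi'(z+\zeta)-\phi'(z)\}\le\frac{\zeta^2}{B\,\vartheta(z)\vartheta(z+\zeta)}\le\frac{2C_1^2n^2}{B}\le C.$$
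There are at most $K^{2/3}+1$ blocks. Summing (S6) over them gives
$$\tilde EY\ge(K-m)v+\tilde E\phi(\ell_K)-CK^{2/3}.$$
Direct integration shows that $\phi(z)\ge z/n-B\log(n/\theta_0)$ for every $z$. By (S4), $\tilde E\ell_K\ge-K\varepsilon$. Hence
$$\tilde EY\ge(K-m)v-CK^{2/3}\log K. \tag{S7}$$

**Step 5: conclusion.** The quantities $b$, $D$ and $\delta$ do not depend on $m$. Take
$$m=\big\lceil\kappa^{-1}\{b+\log(2D/\delta)\}\big\rceil=O(K^{2/3}).$$
Lemma 2 and (S5) give a compatible model satisfying (2), with $\|Q^d-\tilde Q^d\|_{\mathrm{TV}}\le2/K$. Its confounder can be binary if $d$ is deterministic. Since $0\le Y\le K$, we have $\mu^d\ge\tilde EY-2$. Now (S7) proves (ii), and (9) follows from (i) and (ii). $\square$

### II.4 Proof of Corollary 1

Let $d$ be the always-treat strategy. In Tan's notation, the covariate in period $k$ is $(R_{k-1},L_k)$. Tan (2025, Lemma 10 in the arXiv version) shows that the primary sharp bound is the maximum of $E_{P^d}(\varrho_0\cdots\varrho_{K-1}Y)$, where $\varrho_k=\pi(1\mid L_k)+\pi(0\mid L_k)\lambda_k$. The maximum is over functions $\lambda_k(H_k,Y)\in[\Lambda^{-1},\Lambda]$ such that
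$$E_{P^d}(\lambda_k\varrho_{k+1}\cdots\varrho_{K-1}\mid H_k)=1.$$

Backward induction gives $E_{P^d}\prod_k\varrho_k=1$. Also $\varrho_k\le e^{c(L_k,d_k)}$. By Jensen's inequality,
$$\theta E_{P^d}\Big(Y\prod_k\varrho_k\Big)\le\log E_{P^d}\,e^{\theta Y+\sum_kc(L_k,d_k)}=\log E\,e^{T_\theta^K0(L_0)}\le K\psi(\theta)+C_0(1+\theta).$$
Choosing $\theta$ as in Section II.2 gives the upper bound. It also applies to the joint model, which is more restrictive.

For the lower bound, take the model from Proposition 1(ii). Generate its transitions and treatments from independent noise variables, which defines the counterfactuals. Let $F$ consist of the future covariates and the outcome under always treating. On an always-treat history, $A_k$ is independent of $F$ given $(H_k,U)$. Hence $\Pr(A_k=1\mid H_k,F)$ is a mixture of the probabilities $e_k(1\mid H_k,U)$. By (1), its odds are within a factor $\Lambda$ of those of $\pi$. So the joint model holds, and hence also the primary model. $\square$

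## III Technical details: Proofs for Section 4

### III.1 Preparation

Normalize $w(x_0)=0$ at a fixed state $x_0$. The solution of (7) is then unique. Indeed, $\psi=\lim_nT_\theta^n0/n$ for any solution. If the difference of two solutions is maximal at a state, it must be maximal at every possible successor. By irreducibility it is constant.

Let $P_\theta$ be the transition matrix of the states when treatments follow $d$ and transitions follow the tilted kernel in Section II.3. It is irreducible. The linearization of (7) in $(\psi,w)$ is $(\psi,w)\mapsto(P_\theta-I)w-\psi$, which is invertible under the normalization. By the implicit function theorem, the solution is analytic in $\theta$ and in the vector $\mathbf c=(c\{x,d(\cdot\mid x)\})_{x\in\mathcal X}$. This also holds near $(\theta,\mathbf c)=(0,0)$, where the solution is zero.

Write $\dot w_\theta=\partial_\theta w_\theta$, and let $\nu_\theta$ be stationary for $P_\theta$. Use a subscript $\theta$ for moments under the tilted kernel. Differentiating (7) twice gives
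$$\psi'(\theta)+\dot w_\theta(x)=E_\theta\{R_0+\dot w_\theta(L_1)\mid L_0=x\}, \tag{S8}$$
$$\psi''(\theta)=\sum_{x,a}\nu_\theta(x)d(a\mid x)\,\mathrm{var}_\theta\{R_0+\dot w_\theta(L_1)\mid L_0=x,A_0=a\}. \tag{S9}$$

### III.2 Proof of Proposition 2

Only the lower bound needs proof, and we may assume that $K$ is large. Let $\theta^*$ attain (8), and put $J(\theta)=\theta\psi'(\theta)-\psi(\theta)$. Then $J(\theta^*)=0$ and $\psi'(\theta^*)=v$.

We claim that $\psi''(\theta^*)>0$. Otherwise, every variance with positive weight in (S9) vanishes. Then $w_{\theta^*}+t\dot w_{\theta^*}$ solves (7) at $\theta^*+t$, with eigenvalue $(\theta^*+t)v$. Letting $\theta^*+t\downarrow0$ contradicts $\psi\ge c_0$.

Since $J'=\theta\psi''$, the function $J$ maps a compact interval $\Theta\subset(0,\infty)$ around $\theta^*$ diffeomorphically onto some $[-\eta,\eta]$. Moreover $\mathrm d\psi'/\mathrm dJ=1/\theta$, so
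$$\psi'(\theta)\ge v+J(\theta)/\theta^*-CJ(\theta)^2,\qquad\theta\in\Theta. \tag{S10}$$

Use the kernels in Step 1 of Section II.3, with the same $\delta$ and with a constant $\theta\in\Theta$ over a block of length $n$. Apply (S8) and the two-sided form of (S3). After $j\le n$ periods of the block, the accumulated outcome is $j\psi'(\theta)$ and the increment of $\ell$ is $jJ(\theta)$, each up to a bounded term and a martingale with bounded increments. All bounds are uniform on $\Theta$.

By the Azuma–Hoeffding inequality, there is $C_3$ such that, with conditional probability at least $1-K^{-2}$, the increment of $\ell$ stays within $C_3\sqrt{n\log K}$ of $jJ(\theta)$ for all $j\le n$. Call the block *regular* in that event.

Let $n_*=\lceil(15C_3/\eta)^2\log K\rceil$. Split the last $K-m$ periods into blocks of lengths
$$n_*,\ 2n_*,\ \ldots,\ 2^jn_*,\ n^\dagger,\ 2^jn_*,\ \ldots,\ 2n_*,\ n_*,$$
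where $j$ is the largest integer for which $n^\dagger\ge2^jn_*$. Then $n^\dagger<6\cdot2^jn_*$, and there are $O(\log K)$ blocks. Denote their lengths by $n_i$, and put $s_i=C_3\sqrt{n_i\log K}$. Adjacent values of $s_i$ differ by a factor of at most $3$.

If block $i$ starts at $\ell=z$ with $|z+4s_i|\le15s_i$, choose $\theta_i\in\Theta$ such that
$$n_iJ(\theta_i)=-4s_i-z.$$
This is possible because $15s_i/n_i\le\eta$. Otherwise choose $\theta_i=\theta^*$. In both cases, $n_iJ(\theta_i)^2\le C\log K$.

With probability at least $1-1/K$, all blocks are regular. On this event, induction shows that the first choice always applies and that block $i$ ends with $\ell\in[-5s_i,-3s_i]$. In the first block, $\ell\le s_1$. In each later block,
$$\ell\le\max(-3s_{i-1},-4s_i)+s_i\le0.$$
So $\max_k\ell_k\le s_1$ and $\ell_K\ge-5s_1$ on this event, where $s_1=O(\log K)$. Since $|\ell_K|\le CK$ always, we obtain $\tilde E\ell_K\ge-C\log K$.

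By (S10), the expected outcome in block $i$ is at least $n_iv+\tilde E\zeta_i/\theta^*-C\log K$, where $\zeta_i$ is the increment of $\ell$. Summing gives $\tilde EY\ge(K-m)v-C\log^2K$. Finally, apply Lemma 2 with $b=s_1$ and a constant $D$, which allows $m=O(\log K)$. As before, $\mu^d\ge\tilde EY-2$. $\square$

### III.3 Proof of Proposition 3

Write the eigenvalue as $\psi(\theta,\mathbf c)$. At $(0,0)$, differentiating (7) gives $\partial\psi/\partial\mathbf c=\nu$. Equations (S8) and (S9) give $\psi'=\bar r$ and $\psi''=\sigma^2$. Since $\nu$ is positive and $\mathbf c\ge0$, we have $\|\mathbf c\|=O(\bar c)$.

Taylor expansion gives, uniformly for $0<\theta\le\theta_1$ with $\theta_1$ small and fixed,
$$\frac{\psi(\theta,\mathbf c)}\theta-\bar r=\frac{\bar c}\theta\{1+O(\bar c)\}+\frac{\sigma^2\theta}2\{1+O(\theta)\}+O(\bar c).$$
Choose $\theta_1$ so that the factor $1+O(\theta)$ is at least $1/2$. There are three cases to check.

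- At $\theta=\sqrt{2\bar c}/\sigma$, the right side equals $\sigma\sqrt{2\bar c}+O(\bar c)$.
- For $\theta\le8\sqrt{\bar c}/\sigma$, the arithmetic–geometric mean inequality bounds it below by $\sigma\sqrt{2\bar c}-O(\bar c)$.
- For $8\sqrt{\bar c}/\sigma<\theta\le\theta_1$, it is at least $2\sigma\sqrt{\bar c}-O(\bar c)$.

It remains to exclude $\theta>\theta_1$. The operator $T_\theta w$ is monotone in $w$ and jointly convex in $(\theta,w)$. So $\psi(\cdot,0)=\lim_n\max T_\theta^n0/n$, computed with $\mathbf c=0$, is convex and vanishes at zero. For $\theta\ge\theta_1$,
$$\psi(\theta,\mathbf c)/\theta\ge\psi(\theta,0)/\theta\ge\psi(\theta_1,0)/\theta_1>\bar r,$$
and the last gap does not depend on $\Lambda$. This proves the expansion. It also proves attainment, because $\psi(\theta)/\theta$ is continuous and diverges as $\theta\downarrow0$.

Finally, (3) gives $c(x,p)=\varepsilon\max_S\{\pi(S\mid x)-p(S)\}+O(\varepsilon^2)$. Thus $\bar c=\varepsilon\Delta+O(\varepsilon^2)$, which gives (11). $\square$

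## IV Technical details: Proofs for Section 6

### IV.1 Proof of Corollary 2

The upper bound follows from Proposition 1(i), applied to each strategy.

For attainment, construct the two plans of Section II.3: one for $d$ with outcomes $R_k$, and one for $\tilde d$ with outcomes $1-R_k$. Use common values of $b$, $D$, $\delta$ and $m$, so that $m\to\infty$ as $K\to\infty$. By assumption, there are events $\mathcal E_m$, determined by $H_m$, with $P^d(\mathcal E_m)\to1$ and $P^{\tilde d}(\mathcal E_m)\to0$.

Use the first plan on $\mathcal E_m$ and the second plan on its complement. For each strategy, this changes the probability in (S5) by $o(1)$ and the mean in (S7) by $o(K)$. The model in Lemma 2 satisfies (5) for all strategies at once. It therefore has $\mu^d\ge Kv_+^d-o(K)$ and $\mu^{\tilde d}\le Kv_-^{\tilde d}+o(K)$. $\square$

### IV.2 Proof of Corollary 3

The estimated kernels also satisfy the condition in Lemma 3(ii)(a). Each of the two terms in (6) changes by at most $\eta$, so $|\hat T_\theta w-T_\theta w|\le2\eta$ for every $w$. Iterating gives
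$$|\hat\psi(\theta)-\psi(\theta)|\le2\eta\le(2\eta/c_0)\,\psi(\theta).$$
If $2\eta<c_0$, divide by $\theta$, take infima and use $v\le1$. Otherwise the claim is trivial, since $v,\hat v\in[0,1]$. This proves $|\hat v-v|\le2\eta/c_0$.

The same inequality holds for every admissible stationary strategy. Applying it to the selected strategy proves the second assertion. $\square$
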